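\documentclass[12pt,a4paper]{article}
\usepackage[top=1in,bottom=1in,left=0.75in,right=0.75in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\Od}{\mathrm{Od}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{|0\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gr}{gr}
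\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The exact chiral algebra of $G_2$ and $Spin(7)$ connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each half of a twisted connected sum $G_2$ manifold determines a subalgebra of the superconformal algebra of the neck. We prove that the intersection of the two is exactly the Shatashvili--Vafa algebra, for every gluing angle, and we prove the analogous statement for $Spin(7)$ generalised connected sums. Until now one inclusion was known, and equality had been tested at low conformal weight. We also compute the intersection for every supersymmetric gluing of the $G_2$ neck, derive the vacuum characters of both Shatashvili--Vafa algebras to all orders, and classify the $G_2$ mirror automorphisms.
\end{abstract}

\tableofcontents

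\section{Introduction}

Many compact manifolds of holonomy $G_2$ are twisted connected sums (TCS) \cite{Kov,CHNP}. Two copies of (Calabi--Yau $3$-fold)$\,\times\,\mathbb{S}^1$ are joined along a neck modelled on $\mathrm{K3}\times\mathbb{T}^2\times\RR$. The construction has an extra-twisted variant with a general gluing angle \cite{CGN}, and a proposed $Spin(7)$ analogue called the generalised connected sum \cite{BSN}. On the worldsheet, holonomy $SU(n)$ corresponds to the Odake algebra $\Od_n$ \cite{Odake}, $n$ flat directions to the algebra $\Fr^n$ of $n$ free bosons and fermions, and exceptional holonomy to the algebras $\SV^{G_2}$ and $\SV^{Spin(7)}$ of Shatashvili and Vafa \cite{SV}.

Building on \cite{FOF}, Fiset \cite{Fiset} found a copy of $\SV^{G_2}$ in the neck algebra $\Od_2\otimes\Fr^3$ which is invariant under the TCS gluing. It therefore lies in both subalgebras $(\Od_3\otimes\Fr^1)_\pm$ attached to the two halves. Fiset and Galdeano \cite{FG} extended this inclusion to all gluing angles and to $Spin(7)$. They argued that the chiral algebra of the compact manifold is the full intersection of the two subalgebras, and asked whether this is larger than the Shatashvili--Vafa algebra. They found no extra fields up to level $5$ for the TCS and up to level $6$ for $Spin(7)$. To our knowledge the question has remained open.

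Here we prove that there are no extra fields at any level:
\begin{align}
(\Od_3\otimes\Fr^1)_+\,\cap\,(\Od_3\otimes\Fr^1)_- &=\SV^{G_2} &&\text{inside }\ \Od_2\otimes\Fr^3\,, \label{eq:mainG2}\\
\Od_4\,\cap\,(\SV^{G_2}\otimes\Fr^1) &=\SV^{Spin(7)} &&\text{inside }\ \Od_3\otimes\Fr^2\,. \label{eq:mainSpin7}
\end{align}
All algebras are taken modulo their null fields, and \eqref{eq:mainG2} holds for every gluing angle in $(0,\pi)$. It is one case of table~\ref{tab:gluings}, which gives the intersection for an arbitrary supersymmetric gluing. The table contains a converse: the $G_2$ algebra survives only if the K3 and the flat directions are rotated by the same angle.

The proof also gives the vacuum characters of both Shatashvili--Vafa algebras, equation~\eqref{eq:character}. For $Spin(7)$, characters were conjectured in \cite{BHKPW} and obtained from an analysis of null descendants in \cite{RS}. For $G_2$, massive characters were proposed in \cite{ESY}, but we know of no earlier formula for the vacuum. As a further application we list all automorphisms compatible with a (possibly extra-) twisted connected sum. This settles a question raised in \cite{Fiset} about mirror maps beyond those of Braun and Del Zotto \cite{BDZ}.

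Our strategy comes from Linshaw and Song \cite{LS}, who characterise Odake algebras by showing that leading terms of fields are invariant under a current algebra. They then use a first fundamental theorem for arc spaces of classical groups, of which we know no analogue for $G_2$ or $Spin(7)$. We replace it by an argument in which only the bosons become classical. The problem then reduces to one about free fermions, which we solve using a theorem on $\widehat{\mathfrak{sl}}_2$ coinvariants \cite{FJKLM,FF}.

The remainder of this section fixes the geometry and the algebras. Section~\ref{sec:main} proves the intersection and character formulae, section~\ref{sec:mirror} treats automorphisms, and section~\ref{sec:discussion} discusses the scope of the results. The fermionic problem is solved in appendix~\ref{app}.

\subsection{Neck geometry}\label{sec:geometry}

Only the tangent space $\RR^7=\RR^4\oplus\RR^3$ of the neck will matter. Let $(\xi,\theta,t)$ be an oriented orthonormal basis of $\RR^3$, pointing along the external circle, the internal circle and the cylinder. We write $*$ for the Hodge star of $\RR^3$. The hyper-K\"ahler forms on $\RR^4$ are labelled linearly by vectors of $\RR^3$:
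\begin{equation}
\omega_\xi=e_1\wedge e_2+e_3\wedge e_4\,,\qquad \omega_\theta+i\omega_t=(e_1+ie_2)\wedge(e_3+ie_4)\,.
\end{equation}
The $+$ half induces on $\xi^\perp$ the $SU(3)$-structure
\begin{equation}\label{eq:SU3}
J_3=\omega_\xi-*\xi\,,\qquad \Omega_3=(\theta-it)\wedge(\omega_\theta+i\omega_t)\,.
\end{equation}
The associated $G_2$ form is
\begin{equation}\label{eq:Phi}
\Phi=\xi\wedge J_3+\mathrm{Re}\,\Omega_3=\xi\wedge\omega_\xi+\theta\wedge\omega_\theta+t\wedge\omega_t-\xi\wedge\theta\wedge t\,.
\end{equation}

A pair $(R,S)\in SO(3)\times O(3)$ acts by $\omega_w\mapsto\omega_{Rw}$ and $w\mapsto Sw$ for $w\in\RR^3$. It is induced by an orthogonal map of $\RR^7$, and it preserves $\Phi$ when $R=S$. The gluing with angle $\vartheta\in(0,\pi)$ used in \cite{FG} is
\begin{equation}\label{eq:gluing}
R=S=\begin{pmatrix}\cos\vartheta&\sin\vartheta&0\\ \sin\vartheta&-\cos\vartheta&0\\0&0&-1\end{pmatrix}.
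\end{equation}
The ordinary TCS of \cite{Fiset} has $\vartheta=\pi/2$.

\subsection{Odake and Shatashvili--Vafa superconformal algebras}\label{sec:algebras}

Let $V=\CC^d$ carry the bilinear extension $(\,,)$ of the Euclidean metric. The algebra $\Fr^d=\cB\otimes\cF$ is generated by bosons $j_v(z)=\sum j_{v,m}z^{-m-1}$ and fermions $\psi_v(z)=\sum\psi_{v,r}z^{-r-1/2}$, linear in $v\in V$, with
\begin{equation}
j_v(z)j_{v'}(w)\sim\frac{(v,v')}{(z-w)^2}\,,\qquad \psi_v(z)\psi_{v'}(w)\sim\frac{(v,v')}{z-w}\,.
\end{equation}
The supercurrent is $G=\sum_i j_i\psi_i$ and the stress tensor is $T=\frac12G_{-1/2}G$. We identify fields with states, and constant forms with products of fermions.

An element $E=a\wedge b$ of $\so(V)$ acts by $Ev=a\,(b,v)-b\,(a,v)$. Its current $J^E=\no{\psi_a\psi_b}$ satisfies
\begin{equation}\label{eq:Jpsi}
[J^E_m,\psi_v(z)]=z^m\psi_{Ev}(z)\,.
\end{equation}
For a real subalgebra $\g\subset\so(d)$, complexified whenever convenient, define
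\begin{align}
\cC(\g)&=\{c\in\cF:\ J^E_mc=0\ \text{ for all }E\in\g,\ m\geq0\}\,,\\
\cW(\g)&=\text{the vertex subalgebra of $\Fr^d$ generated by $G$ and $\cC(\g)$}\,.
\end{align}
Enlarging $\g$ shrinks $\cW(\g)$. Adding a direction on which $\g$ acts trivially tensors $\cW(\g)$ with $\Fr^1$. The standard free field realisations are all of this form:
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{c|c|c|c}
$\g$ & $d$ & generators of $\cC(\g)$ & $\cW(\g)$\\\hline
$\su(n)$ & $2n$ & the holomorphic $n$-form and its conjugate & $\Od_n$\\
$\g_2$ & $7$ & $\Phi$ & $\SV^{G_2}$\\
$\spin(7)$ & $8$ & the Ising stress tensor & $\SV^{Spin(7)}$\\
$\so(d)$ & $d\geq 3$ & none & $\NS_{3d/2}$
\end{tabular}
\end{center}
Here $\NS_c$ is the $\mathcal N=1$ Virasoro algebra. The first row follows from bosonisation, which identifies $\cC(\su(n))$ with the lattice algebra of $\sqrt n\,\ZZ$. The last row holds because the Sugawara tensor of $\so(d)$ is the whole fermionic stress tensor. The middle rows are the realisations of \cite{SV}; we recall their commutants in appendix~\ref{app:decomposition}.

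Each $\cW(\g)$ contains $T$ and is closed under conjugation in the unitary algebra $\Fr^d$. It is therefore unitary, and hence simple. So the free fields realise each algebra modulo \emph{all} its null fields, and this is what the names $\Od_n$ and $\SV$ mean below. No flatness of the K3 is being assumed.

For the $G_2$ neck this is the same quotient as in \cite{Fiset}. There one divides by the fields $A'-\no{JB}$ and $B'+\no{JA}$, where $(J,A,B)=(\omega_\xi,\omega_\theta,\omega_t)$ are the $\su(2)_1$ currents. Both fields belong to the spin $2$ multiplet of $\no{(A+iB)^2}$. That vector generates the maximal ideal of the small $\mathcal N=4$ algebra at $c=6$ \cite[section 4]{AKMP}.

\section{Intersections of conformal algebras}\label{sec:main}

Call $E=\kappa\wedge\epsilon\neq0$ \emph{isotropic} if $(\kappa,\kappa)=(\kappa,\epsilon)=(\epsilon,\epsilon)=0$. Call $\g$ \emph{admissible} if its complexification is spanned by isotropic elements. The span of these elements is an ideal, so a simple $\g$ is admissible once it contains one of them. Root vectors of $\su(n)\subset\so(2n)$ are isotropic. Hence $\su(n)$ is admissible for $n\geq2$, and so are
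\begin{equation}\label{eq:list}
\g_2\subset\so(7)\,,\qquad \spin(7)\subset\so(8)\,,\qquad \so(d)\ \text{ with } d\geq5\,.
\end{equation}

Our general result is the following. \emph{If two admissible subalgebras $\g_\pm\subset\so(d)$ generate an algebra $\g$ in the list \eqref{eq:list}, then}
\begin{equation}\label{eq:general}
\cW(\g_+)\cap\cW(\g_-)=\cW(\g)\,.
\end{equation}
The proof has two steps:
\begin{enumerate}
\item show that the leading term of any field in $\cW(\g_\pm)$ is invariant under the current algebra $\g_\pm[y]$;
\item show that every $\g[y]$-invariant is a sum of leading terms of fields in $\cW(\g)$.
\end{enumerate}

We first define these terms. The space $\cB$ is the polynomial ring in the modes $j_{v,-m-1}$, $m\geq0$. We regard them as coordinates on the space of series $j(y)\in V[[y]]$, through
\begin{equation}
(v,j(y))=\sum_{m\geq0}j_{v,-m-1}\,y^m\,.
\end{equation}
The \emph{symbol} of a state of $\Fr^d$ is its component of highest polynomial degree in $\cB$. If $U\subset\Fr^d$ is graded by conformal weight, let $\gr U$ be the span of the symbols of its elements. At each weight, $U$ and $\gr U$ have the same finite dimension.

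Let $\cR$ be the vertex algebra $\cB\otimes\cF$ in which bosonic contractions are omitted and fermionic ones are kept. A bosonic contraction lowers the degree, so $\gr U$ is a subalgebra of $\cR$ whenever $U$ is a subalgebra of $\Fr^d$.

An element $\sigma\in\cR$ is a polynomial function of $j(y)$ with values in $\cF$. The Lie algebra $\so(V)[y]$ acts on $\cR$ by
\begin{equation}
\rho(Ey^m)=\delta^E_m+J^E_m\qquad(m\geq0)\,,
\end{equation}
where $\delta^E_m$ is the derivation of $\cB$ sending $(v,j(y))$ to $y^m(Ev,j(y))$. The operator $\rho(Ey^m)$ lowers the conformal weight by $m$. The condition $\rho(Ey^m)\sigma=0$ expresses equivariance:
\begin{equation}\label{eq:equivariance}
\mathrm d\sigma_j\,(y^mEj)=J^E_m\,\sigma(j)\,.
\end{equation}

\subsection{The two halves: screening charges}\label{sec:screening}

We prove that, for every admissible $\g$,
\begin{equation}\label{eq:step1}
\gr\cW(\g)\subset\cR^{\g[y]}\,.
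\end{equation}
For $\su(n)$ the charges used below are holomorphic vector fields acting as in \cite{LS}, and the last step adapts the leading-term argument of that paper. We write the charges as photon vertex operators, in the manner of \cite{DDF}, so that no complex structure is needed.

Fix an isotropic $E=\kappa\wedge\epsilon$ in $\g$. Since $\kappa$ is null, the sum of the Fock modules $\Fr^d\otimes e^{a\kappa}$, $a\in\ZZ$, is a vertex superalgebra. In it consider
\begin{equation}
u_a=\psi_\epsilon\,e^{a\kappa}\,,\qquad s_a=G_{-1/2}u_a=(j_\epsilon+aJ^E)\,e^{a\kappa}\,.
\end{equation}
The zero mode $Q(a)=\Res_z s_a(z)$ is a derivation, so its kernel in $\Fr^d$ is a subalgebra.

This kernel contains $G$. Indeed $u_a$ is a superprimary of weight $\frac12$, so $G_{-1/2}s_a=\partial u_a$, $G_{1/2}s_a=u_a$, and higher modes of $G$ kill $s_a$. Skew-symmetry then gives $Q(a)G=-\partial u_a+\partial u_a=0$. The kernel also contains every $c\in\cC(\g)$, because the bosonic factors of $s_a(z)$ are regular on the vacuum and $J^E(z)c$ is regular. Thus $Q(a)$ kills $\cW(\g)$.

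Put $x(z)=-\sum_{m\neq0}j_{\kappa,m}z^{-m}/m$. All modes of $x$ and $j_\epsilon$ commute with one another. Removing the momentum shift, the action of $Q(a)$ on $\Fr^d$ is
\begin{equation}\label{eq:Qm}
\Res_z\,(j_\epsilon+aJ^E)\,e^{ax}=\sum_{m\geq0}\frac{a^{m+1}}{m!}\,Q_m\,,\qquad
Q_m=\Res_z\Big(\frac{x^{m+1}}{m+1}\,j_\epsilon+x^mJ^E\Big)\,.
\end{equation}
Each $Q_m$ preserves the conformal weight, so the sum is finite on any given state. A polynomial vanishing at all integers is zero. Hence every $Q_m$ kills $\cW(\g)$.

Split $x=x^++x^-$ and $j_\epsilon=j_\epsilon^++j_\epsilon^-$ into creation and annihilation parts. The term of $Q_m$ that would raise the degree by $m+2$ is the residue of a power series, and vanishes. The next term raises the degree by $m$. It is
\begin{equation}\label{eq:leading}
\Res_z\Big(\frac{(x^+)^{m+1}}{m+1}\,j^-_\epsilon+(x^+)^mj^+_\epsilon\,x^-+(x^+)^mJ^E\Big)\,.
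\end{equation}
The first two summands form a derivation of $\cB$. We have
\begin{equation}
[j^-_\epsilon(z),(v,j(y))]=\frac{(\epsilon,v)}{(z-y)^2}\,,\qquad [x^-(z),(v,j(y))]=-\frac{(\kappa,v)}{z-y}\,,
\end{equation}
so this derivation sends $(v,j(y))$ to
\begin{equation}
x^+(y)^m\big[(\epsilon,v)(\kappa,j(y))-(\kappa,v)(\epsilon,j(y))\big]=x^+(y)^m\,(Ev,j(y))\,.
\end{equation}
Write $x^+(y)^m=\sum_{r\geq m}b_{m,r}\,y^r$, where $b_{m,r}\in\cB$ and $b_{m,m}=(j_{\kappa,-1})^m$. Then \eqref{eq:leading} equals $\sum_{r\geq m}b_{m,r}\,\rho(Ey^r)$.

If a state is killed by all $Q_m$, its symbol $\sigma$ therefore satisfies
\begin{equation}
\sum_{r\geq m}b_{m,r}\,\rho(Ey^r)\,\sigma=0\qquad\text{for all }m\geq0\,.
\end{equation}
For large $r$ we have $\rho(Ey^r)\sigma=0$, and multiplication by $b_{m,m}$ is injective. Descending induction gives $\rho(Ey^m)\sigma=0$ for every $m\geq0$. Since isotropic elements span $\g$, this proves \eqref{eq:step1}.

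\subsection{The whole manifold: invariants of the current algebra}\label{sec:invariants}

Now let $\g$ belong to the list \eqref{eq:list}. We prove that
\begin{equation}\label{eq:step2}
\gr\cW(\g)=\cR^{\g[y]}\,.
\end{equation}

Choose a triangular decomposition $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$. Let $p,p'\in V$ be highest and lowest weight vectors, of weights $\pm\varpi$, with $(p,p')=1$. Both are null. In each case exactly $d-2$ positive roots are not orthogonal to $\varpi$, so $\mathfrak n_-p$ has dimension $d-2$. It follows that
\begin{equation}\label{eq:tangent}
\mathfrak n_-\,p=\{p,p'\}^\perp\,,\qquad \g\,p=p^\perp\,.
\end{equation}
Let $\mathfrak s\subset\g$ be the annihilator of $p$, and let
\begin{equation}
\cD=\{f\in\cF:\ J^E_mf=0\ \text{ for all }E\in\mathfrak s,\ m\geq0\}\,.
\end{equation}
This is a vertex subalgebra of $\cF$ containing $\psi_p$ and $\cC(\g)$. Since $\mathfrak s$ contains $\mathfrak n_+$ and $\ker\varpi\subset\mathfrak h$, we have $\cD=\bigoplus_{n\geq0}\cD_n$, where $\cD_n$ has $\mathfrak h$-weight $n\varpi$. Fix $H\in\mathfrak h$ with $\varpi(H)=1$ and write $H_m=J^H_m$. The one fact we need from appendix~\ref{app} is that
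\begin{equation}\label{eq:generation}
\cD\ \text{ is generated by }\ \psi_p\ \text{ and }\ \cC(\g)\,.
\end{equation}

\subsubsection*{Restriction to a slice}

Let $\sigma\in\cR^{\g[y]}$ have conformal weight $\Delta$. Restrict it to the series
\begin{equation}\label{eq:slice}
j(y)=p+\tau(y)\,p'\,,\qquad \tau(y)=\sum_{m\geq0}\tau_my^m\,,
\end{equation}
for which $\frac12(j,j)=\tau$. The result $\bar\sigma\in\CC[\tau_0,\tau_1,\ldots]\otimes\cF$ has three properties.

\emph{(i) It determines $\sigma$.} For $N>\Delta$, the function $\sigma$ is a polynomial map from $V[y]/y^N$ to the finite-dimensional space of fermionic states of weight at most $\Delta$. By \eqref{eq:equivariance}, its zero set is stable under the connected group with Lie algebra $\g[y]/y^N$. By \eqref{eq:tangent}, the tangent spaces at $j=p$ to the orbit and to the slice together span $V[y]/y^N$. So if $\bar\sigma=0$, then $\sigma$ vanishes on an open set, and $\sigma=0$.

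\emph{(ii) It is homogeneous of degree $\Delta$, if $\cF$ is graded by $L_0+H_0$ and $\tau_m$ has degree $m+2$.} Indeed $\sigma$ has weight $\Delta$ and $H$-charge zero. The only bosonic variables that survive on the slice are $j_{p',-1}=1$ and $j_{p,-m-1}=\tau_m$. For these, weight plus charge equals $0$ and $m+2$ respectively.

\emph{(iii) Its part of lowest polynomial order in the $\tau_m$ has coefficients in $\cD$.} Let $E\in\mathfrak s$. Then $Ep'$ is orthogonal to $p$ and $p'$. By \eqref{eq:tangent} there is $E'\in\mathfrak n_-$ with $E'p=-Ep'$, and also $E'p'=0$. Hence $(E+\tau E')(p+\tau p')=0$, and \eqref{eq:equivariance} gives
\begin{equation}
\Big(J^E_m+\sum_{r\geq0}\tau_r\,J^{E'}_{m+r}\Big)\bar\sigma=0\,.
\end{equation}
The lowest order of this equation is the claim.

\subsubsection*{Lifting to fields}

Evaluation at the constant series $j=p$ kills total derivatives in $\cB$. It is therefore a homomorphism of vertex algebras $\cR\to\cF$. It sends $G$ to $\psi_p$ and is the identity on $\cC(\g)$. By \eqref{eq:step1}, (iii) and \eqref{eq:generation}, it maps $\gr\cW(\g)$ onto $\cD$. Choose a basis $f_i$ of $\cD$ that is homogeneous for $L_0+H_0$. By (ii), each $f_i$ has a preimage $\tilde f_i\in\gr\cW(\g)$ whose conformal weight is the degree of $f_i$.

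The symbol of $T$ acts on $\cR$ as multiplication by $\frac12(j(z),j(z))$. The coefficients of this series restrict to $\tau_m$ on the slice, and we give them the same name. Multiplication by $\tau_m$ thus preserves $\gr\cW(\g)$.

Take an invariant $\sigma\neq0$ of weight $\Delta$. By (i) and (iii), the lowest part of $\bar\sigma$ is $\sum_iP_i(\tau)f_i$, for polynomials $P_i$ of some order $r$. By (ii), $2r\leq\Delta$. Subtracting $\sum_iP_i(\tau)\tilde f_i\in\gr\cW(\g)$ leaves an invariant of the same weight, which is either zero or has larger $r$. The process must end at zero. This proves \eqref{eq:step2}.

A nontrivial sum $\sum_iP_i(\tau)\tilde f_i$ has nonzero lowest part on the slice. So the $\tilde f_i$ are a basis of $\gr\cW(\g)$ over $\CC[\tau_0,\tau_1,\ldots]$, and
\begin{equation}\label{eq:free}
\tr_{\cW(\g)}q^{L_0}=\frac{\tr_{\cD}\,q^{L_0+H_0}}{\prod_{m\geq2}(1-q^m)}\,.
\end{equation}

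\subsection{Intersection at the junction}\label{sec:junction}

We can now prove \eqref{eq:general}. The intersection $\mathcal I=\cW(\g_+)\cap\cW(\g_-)$ contains $\cW(\g)$. By \eqref{eq:step1}, its symbols are killed by $\g_+[y]$ and $\g_-[y]$, which together generate $\g[y]$. Therefore
\begin{equation}
\gr\cW(\g)\subset\gr\mathcal I\subset\cR^{\g[y]}=\gr\cW(\g)\,.
\end{equation}
So $\mathcal I$ and $\cW(\g)$ have the same dimension at each weight, and they coincide. The same argument shows that $\cW(\g)$ is the joint kernel in $\Fr^d$ of the charges \eqref{eq:Qm}, as $E$ runs over the isotropic elements of $\g$.

\subsubsection*{All gluings of the $G_2$ neck}

By a \emph{gluing} we mean any automorphism of $\Od_2\otimes\Fr^3$ that fixes $G$ and respects the real structure. Gluings are exactly the pairs $(R,S)$ of section~\ref{sec:geometry}. To see this, note that a gluing fixes $T$. It thus acts on the three fields of weight $\frac12$, and on their superpartners, by some $S\in O(3)$. It then preserves the commutant $\Od_2$ of $\Fr^3$, and acts on its $\su(2)$ currents by some $R\in SO(3)$. These fields and $G$ generate the neck algebra. Conversely, every pair is induced by an orthogonal map of $\RR^7$.

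Let $\g_+=\su(3)$ be the stabiliser of $\xi$ and of the forms \eqref{eq:SU3}. Then $\cA_+=\cW(\g_+)$ is the algebra $(\Od_3\otimes\Fr^1)_+$ of \cite{Fiset,FG}. Its image under $(R,S)$ is $\cA_-=\cW(\g_-)$, with $\g_-$ conjugate to $\g_+$. Set
\begin{equation}
u=R\xi\,,\qquad v=(\det S)\,S\xi\,.
\end{equation}
Up to scale, $\g_-$ fixes only the vector $v$ and the $2$-form $\omega_u-*v$. Both are fields of $\cA_-$, so $\cA_-$ determines $(u,v)$ up to an overall sign.

Conversely, $\pm(u,v)$ determines $\cA_-$. This is because $\cA_+$ is preserved by $(1,-1)$, by rotations about $\xi$ in either factor, which multiply $\Omega_3$ by a phase, and by $R=S=\diag(-1,1,-1)$, which conjugates $\Omega_3$. We may therefore write $\cA_-=\cA(u,v)$ and $\cA_+=\cA(\xi,\xi)$.

Let $\vartheta_u,\vartheta_v\in[0,\pi]$ be the angles that $u$ and $v$ make with $\xi$. \emph{For every gluing, the intersection is given by table~\ref{tab:gluings}.}

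\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.4}
\begin{tabular}{c|c|c}
$\cA_+\cap\cA_-$ & $0<\vartheta_v<\pi$ & $\vartheta_v\in\{0,\pi\}$\\\hline
$\vartheta_u=\vartheta_v$ & $\SV^{G_2}$ & $\Od_3\otimes\Fr^1$\\\hline
$\vartheta_u\neq\vartheta_v$ & $\NS_{21/2}$ & $\NS_9\otimes\Fr^1$
\end{tabular}
\caption{The fields common to both halves, for an arbitrary gluing}
\label{tab:gluings}
\end{table}

By \eqref{eq:general}, it suffices to identify the Lie algebra $\g$ generated by $\g_\pm$. It is compact and perfect, hence semisimple.

Consider the left column. Here $\g_-$ does not fix $\xi$. So $\g\xi$ is a nonzero $\g_+$-submodule of $\xi^\perp$, and must be all of it. The group of $\g$ is then transitive on $\mathbb S^6$. The only closed connected subgroups of $SO(7)$ with this property are $SO(7)$ and the conjugates of $G_2$ \cite{MS,Borel}.

If $\vartheta_u=\vartheta_v$, we can rotate the K3 forms about $\xi$, which preserves $\cA_+$, to arrange $u=v$. Then $\cA_-$ is the image of $\cA_+$ under a pair with $R=S$. Both algebras contain $\Phi$, so both $\g_\pm$ preserve it, and $\g=\g_2$.

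Conversely, suppose $\g\cong\g_2$. Let $\varphi$ be its invariant $3$-form, normalised by $\langle\iota_w\varphi,\iota_{w'}\varphi\rangle=3(w,w')$. Invariance under $\g_\pm$ forces
\begin{equation}
\iota_\xi\varphi=\pm(\omega_\xi-*\xi)\,,\qquad \iota_v\varphi=\pm(\omega_u-*v)\,.
\end{equation}
The two signs agree, because $\iota_v\iota_\xi\varphi=-\iota_\xi\iota_v\varphi$ and $\iota_v{*\xi}=-\iota_\xi{*v}\neq0$. Taking the inner product of the two forms gives
\begin{equation}
3\cos\vartheta_v=2\cos\vartheta_u+\cos\vartheta_v\,,
\end{equation}
so $\vartheta_u=\vartheta_v$. Unequal angles therefore give $\g=\so(7)$. This proves the left column. The gluing \eqref{eq:gluing} has $u=v$ and $\vartheta_v=\vartheta$, so \eqref{eq:mainG2} follows, with $\SV^{G_2}$ generated by $G$ and the field \eqref{eq:Phi}.

In the right column we may take $v=\xi$. If also $u=\xi$, then $\cA_-=\cA_+$. Otherwise $\g_\pm$ are subalgebras of $\so(6)$ with different invariant $2$-forms, so $\g\neq\g_+$. As a real $\g_+$-module, $\so(6)=\g_+\oplus\RR\oplus\CC^3$. Being semisimple, $\g$ is not $\mathfrak u(3)$, so it contains $\CC^3$. A compact simple Lie algebra has no subalgebra of codimension one, so $\g=\so(6)$. We apply \eqref{eq:general} with $d=6$ and tensor with the common factor $\Fr^1$.

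\subsubsection*{The $Spin(7)$ neck}

Here $\RR^8=\RR^6\oplus\langle\theta,t\rangle$, and $\RR^6$ carries an $SU(3)$-structure $(J_3,\Omega_3)$. In \cite{FG} the subalgebra $\Od_4=\cW(\su(4))$ is defined by the forms $J_3+t\wedge\theta$ and $(\theta-it)\wedge\Omega_3$. The subalgebra $\SV^{G_2}\otimes\Fr^1=\cW(\g_2)$ is defined by $\theta$ and $\mathrm{Re}\,\Omega_3-t\wedge J_3$. Both structures induce the Cayley form
\begin{equation}
\theta\wedge\mathrm{Re}\,\Omega_3+t\wedge\mathrm{Im}\,\Omega_3+\tfrac12J_3\wedge J_3+t\wedge\theta\wedge J_3\,,
\end{equation}
so $\su(4)$ and $\g_2$ lie in the same $\spin(7)$. The subalgebra $\su(4)\cong\so(6)$ is maximal in $\spin(7)$. It does not contain $\g_2$, which has no nontrivial $4$-dimensional representation. The two thus generate $\spin(7)$, and \eqref{eq:general} gives \eqref{eq:mainSpin7}.

\subsection{Vacuum characters}\label{sec:characters}

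Set $k=3$ for $G_2$ and $k=2$ for $Spin(7)$. Let $\chi_h=q^h+\ldots$ denote the irreducible Virasoro characters, at $c=\frac7{10}$ and $c=\frac12$ respectively, without the factor $q^{-c/24}$. Define
\begin{equation}\label{eq:cl}
\begin{aligned}
G_2:&\quad \mathsf c_0=\mathsf c_3=\chi_0+\chi_{3/2}\,,\qquad \mathsf c_1=\mathsf c_2=\chi_{1/10}+\chi_{3/5}\,,\\
Spin(7):&\quad \mathsf c_0=\chi_0\,,\qquad \mathsf c_1=\chi_{1/16}\,,\qquad \mathsf c_2=\chi_{1/2}\,.
\end{aligned}
\end{equation}
Write $(q)_n=\prod_{m=1}^n(1-q^m)$, and let $\qbin nr=(q)_n/\big((q)_r(q)_{n-r}\big)$ for $0\leq r\leq n$ and zero otherwise. For $0\leq l\leq k$ and $l\equiv n \bmod 2$, the level-restricted Kostka polynomial is
\begin{equation}\label{eq:Kostka}
\mathsf K_{l,n}(q)=\sum_{i\in\ZZ}q^{(k+2)i^2+(l+1)i}\left(\qbin{n}{\frac{n-l}2-(k+2)i}-\qbin{n}{\frac{n-l}2-(k+2)i-1}\right).
\end{equation}
The character of $\cD$ is found in \eqref{eq:chD} below. Substituting it in \eqref{eq:free} gives
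\begin{equation}\label{eq:character}
\tr_{\SV}q^{L_0}=\frac1{\prod_{m\geq2}(1-q^m)}\ \sum_{n\geq0}\ \sum_{\substack{0\leq l\leq k\\ l\equiv n\ (2)}}
q^{\,n+\frac{n^2}4+\frac{l(l+2)}{4(k+2)}}\ \frac{\mathsf K_{l,n}(q)}{(q)_n}\ \mathsf c_l(q)\,.
\end{equation}
To the orders shown next only $n\leq2$ contributes, with $\mathsf K_{0,0}=\mathsf K_{1,1}=\mathsf K_{2,2}=1$ and $\mathsf K_{0,2}=q$:
\begin{align*}
G_2:&\quad 1+2q^{3/2}+3q^2+3q^{5/2}+4q^3+8q^{7/2}+12q^4+14q^{9/2}+18q^5+\ldots\\
Spin(7):&\quad 1+q^{3/2}+2q^2+2q^{5/2}+2q^3+4q^{7/2}+7q^4+8q^{9/2}+9q^5+14q^{11/2}+21q^6+\ldots
\end{align*}
As a check, the six generators of $\SV^{G_2}$ would freely produce nine states of weight $\frac72$. We find eight, in agreement with the null field of \cite{FOF}.

\section{Automorphisms and mirror maps}\label{sec:mirror}

In \cite{Fiset} a mirror map is modelled by automorphisms of the two halves that agree on the neck. Examples acting by signs on the generators are given there, and for $Spin(7)$ in \cite{FG}. Without assuming this form, we now find all real automorphisms of the $G_2$ neck algebra that fix $G$ and preserve each of $\cA_\pm$. We use the gluing \eqref{eq:gluing}, so that $\cA_-=\cA(v,v)$ with $v=\cos\vartheta\,\xi+\sin\vartheta\,\theta$.

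Write such an automorphism as $(R,\varepsilon S)$, with $R,S\in SO(3)$ and $\varepsilon=\pm1$. It sends $\cA(w,w')$ to $\cA(Rw,Sw')$. By section~\ref{sec:junction}, it preserves both halves exactly when
\begin{equation}
(R\xi,S\xi)=\pm(\xi,\xi)\qquad\text{and}\qquad(Rv,Sv)=\pm(v,v)\,.
\end{equation}
Rotations that agree on two independent vectors are equal. Hence $S=R$, and $R$ is fixed by the two signs. Since $R$ preserves $(\xi,v)=\cos\vartheta$, the signs can differ only when $\vartheta=\pi/2$. The generators of the resulting group are listed below, with their action on $\Phi$ read off from \eqref{eq:Phi}.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|c|c|c}
 & $(\omega_\xi,\omega_\theta,\omega_t)$ & $(\psi_\xi,\psi_\theta,\psi_t)$ & $\Phi$ & exists for\\\hline
$\mathcal T_4$ & $(-,-,+)$ & $(-,-,+)$ & $+$ & all $\vartheta$\\
$\mathcal T_3$ & $(-,+,-)$ & $(+,-,+)$ & $-$ & $\vartheta=\pi/2$\\
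$\mathcal Z$ & $(+,+,+)$ & $(-,-,-)$ & $-$ & all $\vartheta$
\end{tabular}
\end{center}
The group is $\ZZ_2^3$ for an ordinary TCS and $\ZZ_2^2$ for every other angle. Each element acts on $\SV^{G_2}$ either trivially or as the mirror automorphism $\Phi\mapsto-\Phi$ of \cite{GK}.

The first two rows are the automorphisms that Fiset matched with the mirror maps of \cite{BDZ}. The third reverses the fields along the cylinder. So if $\psi_t$ is to be left unchanged, the complete list is $1$, $\mathcal T_3$, $\mathcal T_4$, $\mathcal T_3\mathcal T_4$ for an ordinary TCS, and $1$, $\mathcal T_4$ for $\vartheta\neq\pi/2$.

\section{Discussion}\label{sec:discussion}

Equation \eqref{eq:general} is a worldsheet counterpart of a geometric fact: a tensor preserved by the holonomy of each half is preserved by the group they generate. The worldsheet statement is much stronger than invariance under $\g$. For instance, the bosonic stress tensor is $\so(d)$-invariant, yet does not belong to $\cW(\so(d))$. The relevant condition is invariance of symbols under the whole current algebra $\g[y]$.

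Our results are statements about vertex algebras. That the intersection is the chiral algebra of the sigma model on the compact manifold is the physical proposal of \cite{FG}, which we have not derived. Granting it, connected sums of generic building blocks have no chiral symmetry beyond what their holonomy requires. Table~\ref{tab:gluings} also recovers the hyper-K\"ahler matching condition from the worldsheet, since any mismatch of the angles at $0<\vartheta_v<\pi$ leaves only $\mathcal N=1$ Virasoro.

We have worked with simple algebras throughout, and have not decided whether the weight $\frac72$ field of \cite{FOF} generates all null fields of the $G_2$ algebra. Formula \eqref{eq:character} gives the character that such a presentation must reproduce. Nor have we matched its $Spin(7)$ case with the expressions of \cite{BHKPW,RS}, which should lead to $q$-series identities. It would also be interesting to relate the charges \eqref{eq:Qm} to the description of $\SV^{G_2}$ by Hamiltonian reduction \cite{HRD}.

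\appendix

\section{Fermions at a null vector}\label{app}

We prove \eqref{eq:generation} and compute the character of $\cD$. The notation is that of section~\ref{sec:invariants}. Write $\cC=\cC(\g)$, and let $\cD'\subset\cD$ be the subalgebra generated by $\psi_p$ and $\cC$.

\subsection{The orthogonal algebras}

Let $\g=\so(d)$ and $V'=\{p,p'\}^\perp$. Then $\mathfrak s$ contains $\so(V')$ and all $p\wedge w$ with $w\in V'$. The Sugawara tensor of $\so(V')$ is the stress tensor of the fermions along $V'$, so a state $f\in\cD$ involves none of these fermions.

For $0\neq w\in V'$, the series $\psi_w(z)\vac$ is regular with nonzero constant term. Regularity of $\psi_p(z)\psi_w(z)f$ therefore forces regularity of $\psi_p(z)f$. The positive modes of $\psi_p$ differentiate with respect to the negative modes of $\psi_{p'}$. Hence $f$ is a polynomial in the modes of $\psi_p$ alone, and $\cD=\cD'$.

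From now on $\g$ is $\g_2$ or $\spin(7)$.

\subsection{Decomposition of the fermions}\label{app:decomposition}

The currents of $\g$ have level one. The integrable modules $L_\lambda$ are labelled by their top spaces $V_\lambda$. For $\g_2$ these are $\mathbf1,\mathbf7$, with weights $0,\frac25$. For $\spin(7)$ they are $\mathbf1,\mathbf8,\mathbf7$, with weights $0,\frac7{16},\frac12$. The coset Virasoro algebra is unitary, with $c=\frac7{10}$ or $c=\frac12$. Writing $[h]$ for its irreducible modules, we have the standard decompositions
\begin{equation}\label{eq:Fdecomposition}
\begin{aligned}
\g_2:&\quad \cF=L_{\mathbf1}\otimes\big([0]\oplus[\tfrac32]\big)\ \oplus\ L_{\mathbf7}\otimes\big([\tfrac1{10}]\oplus[\tfrac35]\big)\,,\\
\spin(7):&\quad \cF=L_{\mathbf1}\otimes[0]\ \oplus\ L_{\mathbf8}\otimes[\tfrac1{16}]\ \oplus\ L_{\mathbf7}\otimes[\tfrac12]\,.
\end{aligned}
\end{equation}
Indeed total weights lie in $\frac12\ZZ$, and by the unitary Kac tables every possible summand then starts at weight at most $\frac32$. At those weights the primaries are $\vac$, $V$, the summand $\mathbf 7\subset\Lambda^2V$ and, for $\g_2$, the form $\Phi$.

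Write \eqref{eq:Fdecomposition} as $\cF=\bigoplus_\lambda L_\lambda\otimes\cC_\lambda$, so that $\cC=\cC_{\mathbf1}$. The $\cC_\lambda$ are pairwise inequivalent irreducible $\cC$-modules. For $\g_2$ this holds because $\Phi_{-3/2}\vac=\Phi$ and $\Phi_{-1/2}\psi_w=\pm\iota_w\Phi$ are nonzero. These modes and their adjoints connect the two Virasoro summands in each bracket.

Let $\alpha$ be the short simple root and $\beta$ the highest root. They are orthogonal, and $\varpi=\frac12(\alpha+\beta)$. We take $H=\alpha^\vee$. The corresponding $\widehat{\mathfrak{sl}}_2$ subalgebras commute and have levels $k$ and $1$, with $k$ as in section~\ref{sec:characters}. For $\spin(7)$ there is a third commuting $\sltwo$, of level one, which lies in $\mathfrak s$. These embeddings are conformal. Labelling $\widehat{\mathfrak{sl}}_2$-modules by twice their spin, the branching rules are
\begin{equation}\label{eq:branching}
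\begin{aligned}
\g_2:&\quad L_{\mathbf1}=(0,0)\oplus(3,1)\,,\qquad L_{\mathbf7}=(2,0)\oplus(1,1)\,,\\
\spin(7):&\quad L_{\mathbf1}=(0,0,0)\oplus(2,1,1)\,,\qquad L_{\mathbf7}=(2,0,0)\oplus(0,1,1)\,,\\
&\quad L_{\mathbf8}=(1,1,0)\oplus(1,0,1)\,.
\end{aligned}
\end{equation}
They too follow by matching conformal weights and inspecting the lowest levels.

Define $(\lambda_0,\ldots,\lambda_k)$ to be $(\mathbf1,\mathbf7,\mathbf7,\mathbf1)$ for $\g_2$ and $(\mathbf1,\mathbf8,\mathbf7)$ for $\spin(7)$. Then $\cC_{\lambda_l}$ has the character $\mathsf c_l$ of \eqref{eq:cl}. A state of $\cD_n$ has charge $n$ under both $\alpha^\vee$ and $\beta^\vee$, and is a vacuum for the third $\sltwo$ when there is one. Therefore
\begin{equation}\label{eq:Dn}
\cD_n=\bigoplus_{l\equiv n\ (2)}\cD_{n,l}\otimes\cC_{\lambda_l}\,,\qquad
\cD_{n,l}\subset L^{(k)}_l\otimes L^{(1)}_{l\bmod2}\subset L_{\lambda_l}\,,
\end{equation}
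where $L^{(k)}_l$ is the integrable $\widehat{\mathfrak{sl}}_2$-module of level $k$ and spin $l/2$.

For fixed $n$ the $\lambda_l$ in this sum are distinct. Since $\cD'_n=\cD'\cap\cD_n$ is a $\cC$-submodule, it has the same form, with subspaces $\cD'_{n,l}\subset\cD_{n,l}$. Both subspaces are stable under $H_m$ for $m\geq1$. We must show that they are equal.

\subsection{An upper bound}\label{app:upper}

By \emph{depth} we mean conformal weight above the top space of a module. We use the following known result. The space
\begin{equation}
\mathcal P_{n,l}=\{f\in L^{(k)}_l:\ h_0f=nf\,,\ \ e_mf=h_{m+1}f=0\ \text{ for all }m\geq0\}\,,
\end{equation}
graded by depth, has character $\mathsf K_{l,n}(q)$. Here $e$ and $h$ are the raising and Cartan generators of $\sltwo$.

In the literature this is phrased as follows. The space $\mathcal P_{n,l}$ is $\mathrm{Hom}_{\sltwo[y]}(W_n,L^{(k)}_l)$, where $W_n$ is the local Weyl module of highest weight $n$. This module is the fusion product of $n$ doublets, and its weight $n-2r$ subspace has character $\qbin nr$ \cite{CP,CL}. So $\mathcal P_{n,l}$ is dual to the $\sltwo[y]$-coinvariants of $W_n\otimes(L^{(k)}_l)^*$. Their character is the restricted Kostka polynomial, given by the alternating sum \eqref{eq:Kostka}; see \cite[sections 2 and 3]{FF}, based on \cite{FJKLM}.

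By the reflection principle, the number $r=\mathsf K_{l,n}(1)$ counts the paths
\begin{equation}\label{eq:paths}
0=l_0,\ l_1,\ \ldots,\ l_n=l\,,\qquad |l_i-l_{i-1}|=1\,,\quad 0\leq l_i\leq k\,.
\end{equation}

Let $\mathcal M$ and $\mathcal M'$ be the graded duals of $\cD_{n,l}$ and $\cD'_{n,l}$. They are graded modules over $\CC[H_1,H_2,\ldots]$. We identify this ring with the ring of symmetric functions, taking $H_m$ to be the $m$th power sum.

Since $\beta^\vee-H\in\mathfrak s$, the nonnegative modes of $\beta^\vee$ and $H$ agree on $\cD$. In the level one factor of \eqref{eq:Dn}, the current of the root $\beta$ is a lattice vertex operator. It is regular on any $f\in\cD_{n,l}$, and its creation factor is an invertible power series. Hence
\begin{equation}
z^n\exp\Big(-\sum_{m\geq1}\frac{H_m}{m}z^{-m}\Big)f\quad\text{is regular at }z=0\,.
\end{equation}
This says that the elementary symmetric functions of degree greater than $n$ kill $f$. So $\mathcal M$ and $\mathcal M'$ are modules over $\Lambda_n=\CC[z_1,\ldots,z_n]^{S_n}$, with $H_m=\sum_iz_i^m$.

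The quotient of $\mathcal M$ by the augmentation ideal is dual to the space of $f\in\cD_{n,l}$ killed by all $H_m$, $m\geq1$. The level one factor of such an $f$ is a Heisenberg primary of charge $n$. It is therefore the lattice vector $e^{n\beta/2}$, of weight $n^2/4$. The other factor lies in $\mathcal P_{n,l}$. Thus
\begin{equation}\label{eq:fibre}
\{f\in\cD_{n,l}:\ H_mf=0\ \text{ for all }m\geq1\}\ \subset\ \mathcal P_{n,l}\otimes e^{n\beta/2}\,.
\end{equation}
By the graded Nakayama lemma, $\mathcal M$ is generated by at most $r$ elements. We obtain surjections of $\Lambda_n$-modules
\begin{equation}\label{eq:surjections}
\Lambda_n^{\oplus r}\longrightarrow\mathcal M\longrightarrow\mathcal M'\,.
\end{equation}

\subsection{A lower bound}

We show that $\mathcal M'$ has rank at least $r$. This is clear for $n=0$, so let $n\geq1$. We use products of chiral vertex operators along the paths \eqref{eq:paths}, as in \cite{TK} and in the spinon bases of \cite{BLS}.

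Let $(\mu,\lambda)=(\lambda_i,\lambda_{i\pm1})$ be a pair of neighbours. Choose homogeneous vectors $c\in\cC_\mu$ and $c'\in\cC_\lambda^*$. The matrix element of $\psi_w(z)$ between $c$ and $c'$ is an operator from $L_\mu$ to $L_\lambda$. After multiplication by a power of $z$, it has the form
\begin{equation}\label{eq:primary}
\phi_w(z)=\sum_{m\in\ZZ}\phi_{w,m}\,z^{-m}\,,\qquad [J^E_m,\phi_w(z)]=z^m\phi_{Ew}(z)\,,
\end{equation}
where $\phi_{w,m}$ lowers the depth by $m$. On top spaces its zero mode is a $\g$-map $V\otimes V_\mu\to V_\lambda$.

We choose $c$ and $c'$ so that this map is nonzero. For the steps $\mathbf1\leftrightarrow V$, use $\psi_{w,\mp1/2}$ between $\vac$ and the states of weight $\frac12$. For the remaining steps, use $\psi_{w,\mp1/2}$ between the states of weight $\frac12$ and $\mathbf 7\subset\Lambda^2V$.

For a path $\pi$, compose the corresponding operators:
\begin{equation}
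Y_\pi(w_1,\ldots,w_n)=\phi_{w_n}(z_n)\cdots\phi_{w_1}(z_1)\vac\,.
\end{equation}
A term passing through depths $\nu_1,\ldots,\nu_n\geq0$ carries the monomial $z_n^{\nu_n}\prod_{i<n}(z_i/z_{i+1})^{\nu_i}$. So the components of $Y_\pi$ lie in the local domain
\begin{equation}
\mathcal O=\CC[[z_1/z_2,\ldots,z_{n-1}/z_n,z_n]]\ \supset\ \Lambda_n\,.
\end{equation}
Let $\mathbb K$ be its field of fractions. From \eqref{eq:primary} we get the Ward identity
\begin{equation}\label{eq:Ward}
J^E_m\,Y_\pi(w_1,\ldots,w_n)=\sum_iz_i^m\,Y_\pi(w_1,\ldots,Ew_i,\ldots,w_n)\qquad(m\geq0)\,.
\end{equation}

The modes of $\psi_p$ preserve $\cD'$, which has the product form \eqref{eq:Dn}. So every coefficient of $Y_\pi(p,\ldots,p)$ lies in $\cD'_{n,l}$. Pairing with this series is a map $\mathcal M'\to\mathbb K$, and it is $\Lambda_n$-linear by \eqref{eq:Ward} with $E=H$. It remains to show that these $r$ maps are linearly independent over $\mathbb K$.

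Suppose $\sum_\pi a_\pi Y_\pi(p,\ldots,p)=0$ with $a_\pi\in\mathbb K$. The $z_i$ are distinct elements of $\mathbb K$. By Lagrange interpolation, a $\mathbb K$-linear combination of the operators \eqref{eq:Ward} applies $E$ to a single chosen argument. Since $V$ is irreducible, it follows that $\sum_\pi a_\pi Y_\pi(w_1,\ldots,w_n)=0$ for all $w_i\in V$.

Now take the component of depth zero. For each path this is an element of $\mathrm{Hom}(V^{\otimes n},V_{\lambda_l})\otimes\mathcal O$. Its constant term is the composite $\gamma_\pi$ of the maps on top spaces along $\pi$.

At each step, the at most two possible targets $V_\lambda$ are inequivalent irreducible modules, and the maps to them are nonzero. Hence $V\otimes V_\mu$ surjects onto their direct sum. By induction on $n$, the sum of all $\gamma_\pi$ maps $V^{\otimes n}$ onto the direct sum, over all paths, of their final top spaces. In particular the $r$ maps $\gamma_\pi$ ending at $l$ are linearly independent over $\CC$. Some $r\times r$ minor of the depth zero components is therefore a unit of $\mathcal O$, and all $a_\pi$ vanish.

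\subsection{Conclusion}

The composite map in \eqref{eq:surjections} is a surjection from a free module of rank $r$ onto a module of rank at least $r$. Its kernel is a torsion submodule of a free module, and so is zero. Both maps in \eqref{eq:surjections} are then isomorphisms. In particular $\cD'_{n,l}=\cD_{n,l}$ for all $n$ and $l$, which proves \eqref{eq:generation}.

Moreover $\mathcal M$ is free of rank $r$, so \eqref{eq:fibre} is an equality.\footnote{Freeness of such modules of coinvariants is known for all simple Lie algebras \cite{KL}. The point needed here is the equality $\mathcal M=\mathcal M'$.} The ring $\Lambda_n$ has character $1/(q)_n$, and the top space of $L^{(k)}_l$ has weight $l(l+2)/4(k+2)$. With \eqref{eq:Dn} this gives
\begin{equation}\label{eq:chD}
\tr_{\cD_n}q^{L_0+H_0}=\sum_{\substack{0\leq l\leq k\\ l\equiv n\ (2)}}q^{\,n+\frac{n^2}4+\frac{l(l+2)}{4(k+2)}}\ \frac{\mathsf K_{l,n}(q)}{(q)_n}\ \mathsf c_l(q)\,,
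\end{equation}
which completes the proof of \eqref{eq:character}.

\end{document}
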